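\documentclass[10pt]{amsart}
\usepackage[margin=1.175in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}[1]{\mathbf{E}_{#1}}
\newcommand{\Eoo}{\mathbf{E}_\infty}
\newcommand{\mmod}{/\!\!/}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\Tmf}{\mathrm{Tmf}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\KO}{\mathrm{KO}}
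\newcommand{\KU}{\mathrm{KU}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MSU}{\mathrm{MSU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Ell}{\mathrm{Ell}}
\newcommand{\Mell}{M_{\mathrm{ell}}}
\newcommand{\Mor}{M^{\mathrm{or}}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\Otop}{\mathcal{O}^{\mathrm{top}}}
\newcommand{\Oder}{\mathcal{O}^{\mathrm{der}}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}

\title{An $\Eoo$-structure on topological quasimodular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $\mathbf{E}_1$-quotient $\mathrm{tmf}/\!\!/\nu$ is an $\mathbf{E}_\infty$-$\mathrm{tmf}$-algebra, and that its periodic version is the ring of global sections of a sheaf of $\mathbf{E}_\infty$-rings on the moduli stack of elliptic curves with split Hodge filtration. This proves a conjecture of Devalapurkar in its strongest form. The multiplication is obtained by realizing $\mathrm{tmf}/\!\!/\nu$ as an algebra of polar parts in the Tate construction $\mathrm{tmf}^{t\mathrm{Sp}(1)}$. We also show that the orientation $\mathrm{MU}\langle 6\rangle\to \mathrm{tmf}/\!\!/\nu$ has no multiplicative extension to $\mathrm{MSU}$.
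\end{abstract}

\maketitle

\section{Introduction}

This paper is about the multiplication on the spectrum $\tmf\mmod\nu$ of topological quasimodular forms, the $\E{1}$-$\tmf$-algebra obtained by freely killing the Hopf element $\nu$. Devalapurkar \cite{Dev} described its Adams--Novikov spectral sequence in terms of cubic curves with a splitting of the Hodge filtration, calculated its homotopy groups, and deduced, following Rezk, that it is homotopy commutative. He conjectured \cite[Conjecture 3.10]{Dev} that, for some $k\geq 2$, the periodic version $\TMF\mmod\nu$ is the ring of global sections of a sheaf of even-periodic $\E{k}$-rings on the stack $\Mell^\dR$ of elliptic curves with such a splitting, and that this $\E{k}$-structure extends to $\tmf\mmod\nu$. We prove the conjecture with $k=\infty$ (Theorem \ref{main}). The structure comes with an $\Eoo$-map
$$\tmf\mmod\nu\to \tmf^{t\Sp(1)},$$
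which lifts the passage from a polynomial in the Weierstrass coordinate $x$ to its Laurent expansion at the origin of the curve. One motivation in \cite{Dev} was the expectation that $\MU\langle 6\rangle\to\tmf\mmod\nu$ factors multiplicatively through $\MSU$. We show that it does not (Proposition \ref{msu}).

The closest earlier work concerns equivariant elliptic cohomology, as constructed by Gepner and Meier \cite{GM} following Lurie. Bauer and Meier \cite{BM} show that the spectrum $\mathrm{TJF}_\infty$ of topological Jacobi forms, which is built from the circle group, is an $\Eoo$-ring. Lin and Yamashita \cite[Appendix B]{LY} study the analogue for $\Sp(1)$, and identify it with $\TMF\otimes\Sigma^{-4}\HH P^{k+1}$ in each index $k$. The periodic half of our theorem is a variant of these results, and will not surprise experts. The main new assertion is the connective one.\footnote{Our references to \cite{Dev} are to the 2019 arXiv version. To our recollection, the later journal version also obtains an $\E{2}$-refinement of the multiplication by obstruction theory. We have not been able to consult that version, and we use nothing from it.} Two things stand in its way. First, the equivariant theory of \cite{GM} is defined for smooth curves, and no spectral curve over the compactified moduli stack is supplied by it or by \cite{DL}. Second, $\tmf\mmod\nu$ is not the connective cover of $\Tmf\mmod\nu$. Similar difficulties arise for the connective version of $\mathrm{TJF}_\infty$, which is treated only as a $\tmf$-module in \cite[Remark 1.8]{BM} and \cite{BY}.

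Section \ref{background} contains background on the Tate construction for $\Sp(1)$, and introduces the notion of a polar algebra over an $\Eoo$-ring. In Section \ref{relationship}, we show that a polar algebra over $\tmf$ must be $\tmf\mmod\nu$, and we prove our main technical result: polar algebras descend to connective covers. The proof uses a $t$-structure on diagrams of spectra indexed by quaternionic vector spaces. Section \ref{sheaf} constructs the sheaf on $\Mell^\dR$, and with it a polar algebra over $\TMF$. Section \ref{cusp} extends this algebra across the cusp by a $K(1)$-local cell attachment. These results are assembled in Section \ref{structure}.

\subsection{Conventions}

We write $\otimes$ for the smash product, $R_\ast$ for $\pi_\ast R$, and $R_\Q$ for the rationalization of $R$. Throughout, $G=\Sp(1)$, and $T\subseteq G$ is a maximal torus. These groups act trivially on all ring spectra. Power series over a graded ring are understood to be homogeneous.

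\section{Background on the Tate construction}\label{background}

Let $\ci$ be the $\infty$-category of finite-dimensional quaternionic inner product spaces and linear isometric embeddings. It is symmetric monoidal under direct sum, and its unit $0$ is initial. We write $|W|$ for the real dimension of $W$. The sequence $0\subseteq\HH\subseteq\HH^2\subseteq\cdots$ is cofinal in $\ci$, because $\colim_k\ci(W,\HH^k)$ is contractible for every $W$.

We give $\Fun(\ci,\Mod_R)$ the Day convolution product, so that its commutative algebras are the lax symmetric monoidal functors. The functor $\colim_\ci$ and its right adjoint, the constant diagram functor, are symmetric monoidal. Modelling $\Eoo$-objects by diagrams of this kind is a standard device; see \cite{SS}.

The group $G$ acts on each $W\in\ci$ by scalars, and its action on the unit sphere $S(W)=\ci(\HH,W)$ is free. For a spectrum $R$, put
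$$Y_R(W)=(R\otimes S^W)^{hG},\qquad R^{tG}=\colim_\ci Y_R.$$
This is the usual Tate construction. If $R$ is an $\Eoo$-ring, then $Y_R$ is lax symmetric monoidal, so $R^{hG}=Y_R(0)\to R^{tG}$ is a map of $\Eoo$-$R$-algebras.

Let $Q(W)=(S^{\mathrm{ad}}\otimes\Sigma^\infty_+S(W))_{hG}$, where $\mathrm{ad}$ is the adjoint representation. The norm map is an equivalence on finite free $G$-complexes \cite{Kle}, so there are cofiber sequences
\begin{equation}\label{norm}
R\otimes Q(W)\to R^{hG}\to Y_R(W),\qquad R\otimes Q_\infty\to R^{hG}\to R^{tG},
\end{equation}
natural in $R$ and $W$, where $Q_\infty=\colim_\ci Q$. Let $C(W)$ be the cofiber of
$$Q(W)\to\Sph^{hG}\to\Sph,$$
where the second map is restriction to the trivial group. Since $Q(\HH^k)$ is the Thom spectrum of a $3$-plane bundle on $\HH P^{k-1}$, the spectrum $C(W)$ has one cell in each of the dimensions $0,4,\dots,|W|$. The map $Q(\HH)=S^3\to\Sph$ is the class of $G$ with its invariant framing, which is $\pm\nu$. Hence $C(\HH)\simeq C\nu$ under $\Sph$.

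\begin{definition}
A \emph{polar algebra} over an $\Eoo$-ring $R$ is a map $B\to R^{tG}$ of $\Eoo$-$R$-algebras for which the square
$$\xymatrix{R\ar[r]\ar[d] & R^{hG}\ar[d]\\ B\ar[r] & R^{tG}}$$
is cartesian. Equivalently, the map of cofibers $B/R\to R^{tG}/R^{hG}\simeq R\otimes\Sigma Q_\infty$ is an equivalence. A \emph{morphism} $(R,B)\to(R',B')$ consists of an $\Eoo$-map $R\to R'$ and a map of $\Eoo$-$R$-algebras $B\to B'$ over $(R')^{tG}$.
\end{definition}

The algebraic model to keep in mind is the inclusion $k[x]\subseteq k\ls{1/x}$.

\begin{lemma}\label{formal}
Let $B$ be a polar algebra over $R$.
\begin{enumerate}
\item For any $\Eoo$-map $R\to R'$, the algebra $B\otimes_RR'$ is polar over $R'$. Every morphism $(R,B)\to(R',B')$ induces an equivalence $B\otimes_RR'\simeq B'$.
\item Given morphisms $(R_1,B_1)\to(R_0,B_0)\leftarrow(R_2,B_2)$ of polar algebras, $B_1\times_{B_0}B_2$ is polar over $R_1\times_{R_0}R_2$.
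\item The functor $X_B(W)=B\times_{R^{tG}}Y_R(W)$ is a commutative algebra in $\Fun(\ci,\Mod_R)$ with colimit $B$. As a functor under the constant diagram $R$, it is equivalent to $R\otimes C$.
\end{enumerate}
\end{lemma}
\begin{proof}
The equivalence $R^{tG}/R^{hG}\simeq R\otimes\Sigma Q_\infty$ is natural in $R$, which gives the first claim of (a). A map of polar algebras over $R'$ is an equivalence modulo $R'$, hence an equivalence; this gives the second. Part (b) holds because $(-)^{hG}$ and $(-)^{tG}$ are exact.

In (c), $X_B$ is a pullback of commutative algebras, and $\colim_\ci$ is exact, so only the last statement needs proof. We have $X_B(0)\simeq R$, and the square comparing $R\to X_B$ with $R^{hG}\to Y_R$ is cartesian. The fiber of $R\to X_B$ is therefore $R\otimes Q$, and the composite $R\otimes Q\to R\to R^{hG}$ is the map in \eqref{norm}. Restriction to the trivial group is a retraction of $R\to R^{hG}$. It follows that $R\otimes Q\to R$ is the map whose cofiber is $R\otimes C$.
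\end{proof}

Suppose that $R$ is complex orientable or a $\KO$-algebra. Then the bundle $\HH$ over $BG=\HH P^\infty$ has a Thom class. Its Euler class $e\in\pi_{-4}R^{hG}$ gives isomorphisms
$$\pi_\ast R^{hG}=R_\ast\ps{e},\qquad \pi_\ast R^{tG}=R_\ast\ls{e}.$$
We orient $\HH$ so that its Euler class in ordinary cohomology restricts to $z^2$ on $BT$, where $z$ generates $\mathrm{H}^2(BT;\Z)$.

\begin{lemma}\label{coordinate}
Let $R$ be as above. If $B$ is polar over $R$, there is a unique $x\in\pi_4B$ whose image lies in $e^{-1}+eR_\ast\ps{e}$. One has $B_\ast=R_\ast[x]$ and
\begin{equation}\label{split}
R_\ast\ls{e}=R_\ast[x]\oplus eR_\ast\ps{e}.
\end{equation}
Conversely, a map $B\to R^{tG}$ of $\Eoo$-$R$-algebras is polar if $B_\ast=R_\ast[x]$ for such a class $x$.
\end{lemma}
\begin{proof}
Since $R_\ast\ps{e}=R_\ast\oplus eR_\ast\ps{e}$, the polar condition says exactly that $B_\ast\oplus eR_\ast\ps{e}\to R_\ast\ls{e}$ is an isomorphism. This gives the existence and uniqueness of $x$. The series $x^k$ has leading term $e^{-k}$, which gives \eqref{split} and the remaining statements.
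\end{proof}

\section{The relationship with $\tmf\mmod\nu$}\label{relationship}

Let $A$ be the free $\E{1}$-ring on the pointed spectrum $\Sph\to C\nu$, so that $R\mmod\nu=R\otimes A$. It is a Thom spectrum over $\Omega S^5$ \cite[Section 3]{Dev}. Thus $\mathrm{H}_\ast(A;\Z)=\Z[t]$, where $t$ is carried by the top cell of $C\nu$.

\begin{prop}\label{identify}
Let $r$ be a connective $\Eoo$-ring with $\pi_0r=\Z$, and let $b$ be a polar algebra over $r$. Then $b\simeq r\mmod\nu$ as $\E{1}$-$r$-algebras.
\end{prop}
\begin{proof}
By Lemma \ref{formal}(c), $b\simeq r\otimes\colim_\ci C$ under $r$. The inclusion of $C(\HH)\simeq C\nu$ therefore induces a map of $\E{1}$-$r$-algebras $\varphi:r\mmod\nu\to b$. Both sides are connective, so it is enough to show that $\varphi\otimes_r\Z$ is an equivalence.

The algebra $b\otimes_r\Z$ is polar over $\Z$, so its homotopy ring is $\Z[x]$ with $|x|=4$, by Lemma \ref{coordinate}. Its $\pi_4$ is also $\mathrm{H}_4(\colim_\ci C;\Z)$, which is generated by the top cell of $C(\HH)$. Hence $\varphi$ induces the isomorphism $\Z[t]\to\Z[x]$ with $t\mapsto\pm x$.
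\end{proof}

To produce a polar algebra over $\tau_{\geq0}R$ from one over $R$, we need to truncate the coefficients while keeping the cells. The diagram $X_B$ makes this possible: its cells are bounded below in terms of the generators of $\Fun(\ci,\Mod_R)$, and bounded above in terms of its values.

\begin{theorem}\label{cover}
Let $B$ be a polar algebra over an $\Eoo$-ring $R$, and let $r=\tau_{\geq0}R$. Then there is a polar algebra $b$ over $r$ with a morphism $(r,b)\to(R,B)$ extending $r\to R$.
\end{theorem}
\begin{proof}
Let $\cd=\Fun(\ci,\Mod_r)$, and let $F_W=r\otimes\Sigma^\infty_+\ci(W,-)$. The spectrum of maps from $F_W$ to $Z$ is $Z(W)$. Moreover $F_W\otimes F_{W'}\simeq F_{W\oplus W'}$, and the unit $F_0$ is the constant diagram $r$.

Let $\cd_{\geq0}$ be the subcategory generated under colimits and extensions by the objects $\Sigma^{|W|}F_W$. By \cite[Proposition 1.4.4.11]{HA}, it is the connective part of a $t$-structure. Testing against the generators gives
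\begin{equation}\label{coconnective}
Z\in\cd_{\leq-1}\iff \pi_nZ(W)=0\ \text{ for all $W$ and all }n\geq|W|.
\end{equation}
The generators contain the unit and are closed under tensor product, so the same is true of $\cd_{\geq0}$. The connective cover functor $\tau:\cd\to\cd_{\geq0}$ is therefore lax symmetric monoidal, and $\tau Z\to Z$ is a map of commutative algebras whenever $Z$ is one.

Put $N=\tau_{\leq-1}R$. We make two observations.
\begin{itemize}
\item The diagrams $r\otimes\Sigma Q$ and $r\otimes C$ lie in $\cd_{\geq0}$. Indeed, $S(W)=\ci(\HH,W)$, so $r\otimes\Sigma Q=(\Sigma S^{\mathrm{ad}}\otimes F_\HH)_{hG}$ is a colimit over $BG$ of copies of $\Sigma^4F_\HH$. The diagram $r\otimes C$ is an extension of it by $F_0$.
\item The diagrams $N\otimes\Sigma Q$, $N\otimes C$, and $Y_N$ lie in $\cd_{\leq-1}$. For the first two this follows from \eqref{coconnective}, because $\Sigma Q(W)$ and $C(W)$ are finite complexes of dimension at most $|W|$. For the third, $N\otimes S^W$ is $(|W|-1)$-truncated, and homotopy fixed points preserve this property.
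\end{itemize}

Let $X'=\tau X_B$, a commutative algebra in $\cd$. By Lemma \ref{formal}(c) and the cofiber sequence $r\otimes C\to R\otimes C\to N\otimes C$, its underlying diagram is $r\otimes C$. The cofiber sequence $Y_r\to Y_R\to Y_N$ shows that $\tau Y_r\to\tau Y_R$ is an equivalence. We thus obtain a square of commutative algebras
\begin{equation}\label{cover-square}
\vcenter{\xymatrix{X'\ar[r]\ar[d] & Y_r\ar[d]\\ X_B\ar[r] & Y_R,}}
\end{equation}
whose top map is $\tau X_B\to\tau Y_R\simeq\tau Y_r\to Y_r$. Set $b=\colim_\ci X'$. The colimit of \eqref{cover-square} gives an $\Eoo$-$r$-algebra map $b\to r^{tG}$, compatible with $B\to R^{tG}$.

It remains to see that $b$ is polar. For $Z\in\cd$, let $\ol{Z}$ be the cofiber of the map from the constant diagram $Z(0)$ to $Z$. Then $\ol{X}_B\to\ol{Y}_R$ is an equivalence. Each of the maps $\ol{X'}\to\ol{X}_B$ and $\ol{Y}_r\to\ol{Y}_R$ has source $r\otimes\Sigma Q$ and cofiber $N\otimes\Sigma Q$, so each is a connective cover. Hence $\ol{X'}\to\ol{Y}_r$ is an equivalence. Its colimit is the map $b/r\to r^{tG}/r^{hG}$.
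\end{proof}

\section{The sheaf on $\Mell^\dR$}\label{sheaf}

We now construct a polar algebra over $\TMF$. Geometrically, it is the $G$-equivariant elliptic cohomology of a point with the origin removed; compare \cite[Appendix B]{LY}. We give a proof which uses only the theory for abelian groups.

Let $\ce\to\Mell$ be the universal elliptic curve, and let $\sigma$ be its inversion. The linear system of twice the origin gives a map $\pi:\ce\to P$ to a $\PP^1$-bundle over $\Mell$. In Weierstrass coordinates, $\pi$ is the function $x$. It is $\sigma$-invariant and finite locally free of degree $2$, with bases $\{1,y\}$ and $\{1,y/x^2\}$ over the two standard charts of $\PP^1$. Let $i:\Mell\to P$ be the section $\infty$, whose preimage is twice the origin, and let $j:P-\infty\to P$ be its complement.

By \cite[Proposition 2.7]{Dev}, a splitting of the Hodge filtration amounts to a choice of $x$ among its translates $x+r$. Such a choice is determined by its zero in $P-\infty$. Therefore
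$$\Mell^\dR\cong P-\infty.$$

Let $\Mor=(\Mell,\Otop)$ be Lurie's stack of oriented elliptic curves \cite{Lur}, with universal curve $\ce^{\mathrm{or}}$. Gepner and Meier \cite{GM} construct a functor $\Ell$ from the global orbit category of compact abelian Lie groups to spectral stacks over $\Mor$, with $\Ell(\mathbf{B}K)=\Hom(\wh{K},\ce^{\mathrm{or}})$. Thus the trivial group, $C_n$, and $T$ go to $\Mor$, $\ce^{\mathrm{or}}[n]$, and $\ce^{\mathrm{or}}$, all of which are flat over $\Mor$. We use two properties of this functor.
\begin{enumerate}
\item[(E1)] The inclusion of the trivial group in $T$ induces the orientation of $\ce^{\mathrm{or}}$. Over an affine $\spec R$ \'etale over $\Mor$, this identifies the formal group $\operatorname{Spf}\pi_0R^{hT}$ with the completion of $\ce$ at the origin.
\item[(E2)] Let $\mathcal{E}ll_T$ be the contravariant functor from finite $T$-complexes to quasicoherent algebras on $\ce^{\mathrm{or}}$ which takes finite colimits to limits and sends $T/K$ to the pushforward of $\co_{\Ell(\mathbf{B}K)}$. Then $\mathcal{E}ll_T(Z)\otimes\mathcal{E}ll_T(Z')\to\mathcal{E}ll_T(Z\times Z')$ is an equivalence.
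\end{enumerate}

\begin{prop}\label{periodic}
There is a sheaf $\Otop_P$ of $\Eoo$-$\Otop$-algebras on the \'etale site of $P$ whose value on an affine $U$ is even, with $\pi_{2k}=\Gamma(U;\omega^{\otimes k})$. The ring $B_\TMF=\Gamma(P-\infty;\Otop_P)$ is a polar algebra over $\TMF$.
\end{prop}
\begin{proof}
Every closed abelian subgroup $K\subseteq G$ is conjugate into $T$, and the resulting character of $K$ is well defined up to inversion. It gives a canonical map $\Hom(\wh{K},\ce)\to\ce\to P$ of classical stacks. These maps are compatible with all morphisms between the orbits $G/K$. No higher coherence is involved, since the stacks in question are representable over $\Mell$.

Pushing forward the structure sheaf of $\Ell(\mathbf{B}K)$ therefore gives sheaves $\cf(G/K)$ of $\Eoo$-$\Otop$-algebras on $P$, functorially in $G/K$. For a $G$-space $Z$, let $\cf(Z)$ be the limit of the $\cf(G/K)$ over all maps $G/K\to Z$ with $K$ abelian. This functor takes colimits to limits, and inverts maps which are equivalences on $K$-fixed points for all abelian $K$. For a finite $T$-complex $Z$, the sheaf $\cf(G\times_TZ)$ is the pushforward of $\mathcal{E}ll_T(Z)$ along $\pi$, since this holds on orbits. Define $\Otop_P=\cf(\ast)$.

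Call an affine \'etale $U=\spec\Lambda\to P$ \emph{small} if the following hold:
\begin{itemize}
\item $U\to\Mell$ factors through an affine \'etale chart on which $\omega$ is trivial;
\item the ring $\wt\Lambda$ of functions on $\ce\times_PU$ has a $\Lambda$-basis $\{1,w\}$;
\item the ideal of $\infty$ in $\Lambda$ has a generator $\epsilon$.
\end{itemize}
The small objects form a covering sieve in the affine \'etale site, so a sheaf is determined by its values on them. For small $U$, all the rings $\cf(Z)(U)$ have a compatible unit $u$ of degree $2$.

We first calculate $\pi_\ast\Otop_P(U)$ for small $U$. The subscheme $\ce[2]$ is the fixed locus of $\sigma$, so over $U$ it is cut out by the nonzerodivisor $d=w-\sigma w$. As a $T$-space, $G/T=S^2$ is the homotopy pushout of $\ast\leftarrow T/C_2\to\ast$. Hence $\cf(G/T\times G/T)(U)$ is even, with $\pi_0$ equal to
$$\Lambda_1=\{(a,a')\in\wt\Lambda\times\wt\Lambda: a\equiv a'\bmod d\}.$$
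The Weyl group acts on $T$ by inversion, so the two projections to $G/T$ induce $a\mapsto(a,a)$ and $a\mapsto(a,\sigma a)$. They agree on $\Lambda$. The induced map $\wt\Lambda\otimes_\Lambda\wt\Lambda\to\Lambda_1$ is an isomorphism, because $(1,1)$ and $(w,\sigma w)=(w,w)-(0,d)$ form a $\wt\Lambda$-basis of $\Lambda_1$. By (E2), the projections now give an isomorphism of cosimplicial rings
$$\wt\Lambda^{\otimes_\Lambda(\bullet+1)}[u^{\pm1}]\cong\pi_\ast\cf\big((G/T)^{\bullet+1}\big)(U).$$
Each abelian subgroup has a fixed point on $G/T$, so $\Otop_P$ is the totalization of $\cf((G/T)^{\bullet+1})$. Faithfully flat descent gives $\pi_\ast\Otop_P(U)=\Lambda[u^{\pm1}]$.

The statement for a general affine $U$ follows by descent from a small cover. Applying Mayer--Vietoris to the two standard charts of $\PP^1$, we also find that the pushforward of $\Otop_P$ to $\Mell$ is $\Otop$. In particular, $\Gamma(P;\Otop_P)=\TMF$.

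Next, $\cf(G)=i_\ast\Otop$, and $G$ acts trivially on it because $\Mor$ is terminal among stacks over $\Mor$. The map $EG\to\ast$ thus induces $\Otop_P\to i_\ast(\Otop)^{hG}$. For small $U$, let $R_U=\Otop(U\times_P\Mell)$, so that $\pi_0R_U=\Lambda/\epsilon$. By (E1), the composite
$$\Lambda\to\pi_0R_U^{hG}=(\Lambda/\epsilon)\ps{eu^2}\to\pi_0R_U^{hT}$$
is the inclusion in $\wt\Lambda$ followed by completion at the origin. Both $\epsilon$ and $eu^2$ map to unit multiples of the square of a formal coordinate. Hence $\epsilon$ maps to a unit multiple of $eu^2$ in $\pi_0R_U^{hG}$, and this ring is the $\epsilon$-adic completion of $\Lambda$.

In particular, $\epsilon$ becomes invertible in $R_U^{tG}$. The map $\Otop_P(U)\to R_U^{tG}$ therefore has a contractible space of extensions to $\Otop_P(U-\infty)=\Otop_P(U)[\epsilon^{-1}]$. These extensions assemble into a square of sheaves of $\Eoo$-$\Otop$-algebras
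\begin{equation}\label{sheaf-square}
\vcenter{\xymatrix{\Otop_P\ar[r]\ar[d] & i_\ast(\Otop)^{hG}\ar[d]\\ j_\ast j^\ast\Otop_P\ar[r] & i_\ast(\Otop)^{tG}.}}
\end{equation}
Here $(\Otop)^{tG}$ is formed sectionwise on affines; it is a sheaf by \eqref{norm}. The square is cartesian, since completion does not change $\Lambda[\epsilon^{-1}]/\Lambda$.

Global sections of quasicoherent sheaves on $\Mor$ commute with colimits \cite{MM}. By \eqref{norm}, it follows that $\Gamma((\Otop)^{tG})=\TMF^{tG}$. The global sections of \eqref{sheaf-square} then exhibit $B_\TMF$ as a polar algebra.
\end{proof}

To cross the cusp, we need one piece of information about this algebra.

\begin{lemma}\label{wp}
Over $\TMF_\Q$, take $e=z^2$. The coordinate of $(B_\TMF)_\Q$ given by Lemma \ref{coordinate} is the Weierstrass series
$$\wp=z^{-2}+\tfrac{c_4}{240}z^2+\cdots.$$
In particular, its coefficients lie in $\Q[c_4,c_6]=\pi_\ast\tmf_\Q$.
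\end{lemma}
\begin{proof}
Let $R$ be the value of $\Otop$ on a nonempty affine chart carrying a Weierstrass equation. The map $\pi_\ast\TMF_\Q\to\pi_\ast R_\Q$ is injective, so we may calculate over $R$. The sections of \eqref{sheaf-square} over this chart form a polar algebra over $R$, which is the base change of $B_\TMF$ by Lemma \ref{formal}(a). Its homotopy is the polynomial ring over $R_\ast$ on the Weierstrass function $x$, placed in degree $4$, and it maps to $\pi_\ast R^{tG}$ by Laurent expansion at the origin.

The class $z$ is primitive for the group structure on $BT$. By (E1), it is the logarithm of the formal group over $R_\Q$. The expansion of $x+b_2/12$ in the logarithm is $\wp$, which has the normalization required in Lemma \ref{coordinate}.
\end{proof}

\section{Extension across the cusp}\label{cusp}

In this section, let $R=\KO\ps{q}$ and $R^\circ=\KO\ls{q}=R[q^{-1}]$. These are $\Eoo$-$\KO$-algebras, with homotopy groups $\pi_n\KO\otimes\Z\ps{q}$ and $\pi_n\KO\otimes\Z\ls{q}$. There is a cartesian square of $\Eoo$-rings
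\begin{equation}\label{tate-square}
\vcenter{\xymatrix{\Tmf\ar[r]\ar[d] & R\ar[d]\\ \TMF\ar[r] & R^\circ.}}
\end{equation}
This goes back to Hill and Lawson \cite{HL}. With $\TMF=\Gamma(\Mor)$, it is obtained by taking global sections in \cite[Corollary B]{DL}. Let $B^\circ=B_\TMF\otimes_\TMF R^\circ$.

\begin{prop}\label{extension}
There is a polar algebra $B$ over $R$ with a morphism $(R,B)\to(R^\circ,B^\circ)$ extending $R\to R^\circ$.
\end{prop}

At each prime, we will present $B$ by one generator and one relation. This is the method used by Hopkins \cite{Hop} and Laures \cite{Lau} for $K(1)$-local $\tmf$, except that our generator has degree $4$.

Fix a prime $p$, denote $p$-completion by a hat, and let $u\in\pi_2\KU$ be the Bott class. Recall that $p$-complete $\KO$-modules are $K(1)$-local. We use two standard facts, for which see \cite{Hop} and \cite[Chapter IX]{BMMS}. First, $L_{K(1)}\Sigma^\infty_+B\Sigma_p\simeq L_{K(1)}(\Sph\oplus\Sph)$. Second, the free $p$-complete $\Eoo$-$\KU$-algebra on a class $\xi$ of degree zero is even, and its $\pi_0$ is $\Z[\xi,\theta\xi,\theta^2\xi,\dots]^\wedge_p$. Here $\theta$ is the operation of weight $p$ for which $a\mapsto a^p+p\theta(a)$ is a ring map.

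\begin{lemma}\label{theta}
For $p$-complete $\Eoo$-$\KO$-algebras $S$, there is a natural pointed map
$$\theta:\Omega^{\infty+4}S\to\Omega^{\infty+4p}S$$
with the following properties.
\begin{enumerate}
\item If $p=2$, then $\theta(a+a')=\theta(a)+\theta(a')-aa'$ for $a,a'\in\pi_4S$.
\item Let $F(n)$ be the free $p$-complete $\Eoo$-$R$-algebra on a class of degree $n$, and let $x$ be the generator of $F(4)$. Let $f(x)\in R_\ast[x]^\wedge_p$ have degree $4p$. Let $B_p$ be the $p$-complete pushout of $\wh{R}\leftarrow F(4p)\to F(4)$, where the generator of $F(4p)$ maps to $0$ and to $\theta(x)-f(x)$. Then the powers of $x$ give an equivalence $\big(\bigoplus_{k\geq0}\Sigma^{4k}R\big)^\wedge_p\simeq B_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
The extended power $D_pS^4$ is the Thom spectrum over $B\Sigma_p$ of four copies of the permutation representation, which is a spin bundle. So $(\KO\otimes D_pS^4)^\wedge_p$ is a sum of two copies of $\Sigma^{4p}\wh{\KO}$, and complexification is an isomorphism on its $\pi_{4p}$. Define $\theta$ by the class which complexifies to $u^{2p}\theta(u^{-2}x)$. This class has positive weight, so the resulting operation is pointed.

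For (a), the universal case lies in
$$\pi_8\big(\KO\otimes(D_2S^4\oplus S^8\oplus D_2S^4)\big)^\wedge_2.$$
This group injects into its complex counterpart, where the formula is the usual one.

For (b), it suffices to show that the powers of $x$ give an equivalence $(\bigoplus_k\Sigma^{4k}F(4p))^\wedge_p\to F(4)$. Since $\KU\simeq\KO\otimes C\eta$ and $\eta$ is nilpotent, we may check this after base change to $\KU$. The two free algebras then become even, with $\pi_0$ equal to
$$\Z_p\ps{q}[\upsilon,\theta\upsilon,\dots]^\wedge_p\qquad\text{and}\qquad\Z_p\ps{q}[\xi,\theta\xi,\dots]^\wedge_p,$$
where $\xi=u^{-2}x$ and $\upsilon$ maps to $\theta\xi-u^{-2p}f(u^2\xi)$. By induction, using the sum and product formulas for $\theta$, the element $\theta^n\upsilon$ maps to $\theta^{n+1}\xi$ plus a $p$-adic limit of polynomials in $\xi,\dots,\theta^n\xi$. Modulo $p$, the second ring is therefore a polynomial ring on $\xi$ over the first.
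\end{proof}

\begin{proof}[Proof of Proposition \ref{extension}]
Write $L=R^{tG}$ and $L^\circ=(R^\circ)^{tG}$, and let $e$ be the Euler class in $\KO$-theory. Let $x^\circ\in\pi_4B^\circ$ be the coordinate of Lemma \ref{coordinate}.

\emph{Step 1: the coordinate has no pole at $q=0$.} The class $z^2$ is a power series in $e$ over $\pi_\ast\KO_\Q$ with leading term $e$. By Lemma \ref{wp} and \eqref{tate-square}, the image of $\wp$ is then a Laurent series in $e$ with coefficients in $\pi_\ast R_\Q$. By uniqueness in Lemma \ref{coordinate}, removing its constant term gives the expansion of $x^\circ$ over $R^\circ_\Q$. The coefficients of $x^\circ$ have degrees divisible by $4$, so they lie in
$$\Z\ls{q}\cap(\Z\ps{q}\otimes\Q)=\Z\ps{q}.$$
Thus the image of $x^\circ$ in $\pi_4L^\circ$ comes from a class $x\in e^{-1}+eR_\ast\ps{e}\subseteq L_\ast$.

Form the $\Eoo$-$R$-algebra
$$S=B^\circ\times_{L^\circ}L.$$
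(A similar pullback is used for the circle group in \cite[Section 4]{BY}.) Let $\partial:\pi_{n+1}L^\circ\to\pi_nS$ be its Mayer--Vietoris boundary map, and choose $x_S\in\pi_4S$ lifting $(x^\circ,x)$. By Lemma \ref{coordinate}, it is enough to find a map of $\Eoo$-$R$-algebras $B\to S$ such that $B_\ast$ is polynomial over $R_\ast$ on a class lifting $(x^\circ,x)$.

\emph{Step 2: the relation.} Fix $p$. Each homotopy group of $B^\circ$, $L$, and $L^\circ$ is either torsion-free or killed by $2$, so the homotopy groups of their completions are the completed groups. Using \eqref{split}, write
$$\theta(x)=f(x)+h\in\pi_{4p}\wh{L},\qquad f(x)\in R_\ast[x]^\wedge_p,\quad h\in(eR_\ast\ps{e})^\wedge_p.$$
The image of $\theta(x)$ in $\pi_{4p}\wh{L}^\circ$ comes from $\wh{B}^\circ$. By \eqref{split} for $R^\circ$, the image of $h$ is zero. The map $eR_\ast\ps{e}\to eR^\circ_\ast\ps{e}$ is a split injection of graded abelian groups, so $h=0$. Since $\pi_\ast\wh{B}^\circ\to\pi_\ast\wh{L}^\circ$ is also split injective, we have $\theta(x^\circ)=f(x^\circ)$. It follows that
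$$\theta(x_S)-f(x_S)=\partial v\in\pi_{4p}\wh{S}\qquad\text{for some }v\in\pi_{4p+1}\wh{L}^\circ.$$
If $p$ is odd, this last group vanishes, and $\theta(x_S)=f(x_S)$ for every choice of $x_S$.

\emph{Step 3: the prime $2$.} Let $p=2$. The groups $\pi_5L^\circ$ and $\pi_9L^\circ$ consist of multiples of $\eta$, so they are killed by $2$ and unchanged by completion. We will remove $v$ by replacing $x_S$ with $x_S+\partial\delta$ for a suitable $\delta\in\pi_5L^\circ$.

The image of $\partial$ is an ideal of square zero, on which $\pi_\ast\wh{S}$ acts through $\pi_\ast\wh{L}^\circ$. We claim that
\begin{equation}\label{f-constant}
f(x_S+\partial\delta)=f(x_S).
\end{equation}
Write $f=f_0+2g$, where $f_0=\sum_i\lambda_ix^i$ is a polynomial with $\lambda_i\in\pi_{8-4i}R$. The difference $g(x_S+\partial\delta)-g(x_S)$ lies in $\partial(\pi_9L^\circ)$, so twice it is zero. The corresponding difference for $f_0$ is $\partial(\sum_i i\lambda_ix^{i-1}\delta)$. The terms with $i$ even vanish because $2\delta=0$. The terms with $i$ odd vanish because $\eta\lambda_i$ lies in a homotopy group of $R$ of degree $5$ modulo $8$. This proves \eqref{f-constant}.

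Let $\theta':\pi_5\to\pi_9$ be the natural homomorphism which $\theta$ induces on fundamental groups at the base point. Naturality of the Mayer--Vietoris sequence for pointed spaces gives $\theta(\partial\delta)=\partial(\theta'\delta)$. Combining this with Lemma \ref{theta}(a) and \eqref{f-constant}, we get
\begin{equation}\label{correction}
\theta(x_S+\partial\delta)-f(x_S+\partial\delta)=\partial(v+\theta'\delta+x\delta).
\end{equation}

The map $\partial$ kills the image of $B^\circ_\ast$, so by \eqref{split} we may assume that $v\in R^\circ_\ast\ps{e}$. By naturality, $\theta'$ carries the degree $5$ part of $e^kR^\circ_\ast\ps{e}$ into $e^kR^\circ_\ast\ps{e}$, since this ideal is the kernel of restriction to $\HH P^{k-1}$. On the other hand, $x^{-1}\in eR^\circ_\ast\ps{e}$. The map
$$\delta\mapsto x^{-1}(v+\theta'\delta)$$
is therefore an $e$-adic contraction of the complete group $\pi_5(R^\circ)^{hG}$. For its fixed point $\delta$, the right side of \eqref{correction} vanishes. Replace $x_S$ by the integral class $x_S+\partial\delta$. It still lifts $(x^\circ,x)$, and now $\theta(x_S)=f(x_S)$ holds at every prime, with $f$ depending on the prime.

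\emph{Step 4: gluing.} We work with $\Eoo$-$R$-algebras equipped with a point of $\Omega^{\infty+4}$, and we equip $S$ with a representative of $x_S$. For each $p$, a nullhomotopy of $\theta(x_S)-f(x_S)$ gives a map $B_p\to S^\wedge_p$, where $B_p$ is as in Lemma \ref{theta}(b). Let $B_0$ be the free $\Eoo$-$R_\Q$-algebra on a class of degree $4$, so that $\pi_\ast B_0=(\pi_\ast R_\Q)[x]$. It is initial among the rational objects of this category. We therefore get a map to the arithmetic square of $S$:
$$B\coloneqq\Big(\prod_pB_p\Big)\times_{(\prod_pB_p)_\Q}B_0\longrightarrow\Big(\prod_pS^\wedge_p\Big)\times_{(\prod_pS^\wedge_p)_\Q}S_\Q\simeq S.$$
The $p$-completion of $B$ is $B_p$, and its rationalization is $B_0$. The powers of its distinguished class give a map $\bigoplus_k\Sigma^{4k}R\to B$ which is an equivalence rationally and at every prime. Hence $B_\ast$ is polynomial over $R_\ast$ on a class lifting $x_S$.
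\end{proof}

\section{The $\Eoo$-structure}\label{structure}

We can now state the main result.

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item The $\E{1}$-$\tmf$-algebra $\tmf\mmod\nu$ refines to an $\Eoo$-$\tmf$-algebra, which fits into a cartesian square of $\Eoo$-rings
$$\xymatrix{\tmf\ar[r]\ar[d] & \tmf^{h\Sp(1)}\ar[d]\\ \tmf\mmod\nu\ar[r] & \tmf^{t\Sp(1)}.}$$
\item There is a sheaf $\Oder$ of $\Eoo$-$\Otop$-algebras on the \'etale site of $\Mell^\dR$ whose value on $\spec\Lambda\to\Mell^\dR$ is the weakly even-periodic Landweber exact theory associated to $\spec\Lambda\to\Mell\to M_{FG}$.
\item There is an equivalence of $\Eoo$-$\TMF$-algebras
$$\TMF\mmod\nu=\TMF\otimes_\tmf\tmf\mmod\nu\simeq\Gamma(\Mell^\dR;\Oder).$$
\end{enumerate}
In particular, \cite[Conjecture 3.10]{Dev} holds with $k=\infty$.
\end{theorem}

The proof occupies the end of the section. We first record a corollary and some complements.

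\begin{corollary}
For every $\Eoo$-$\tmf$-algebra $R$, the $\E{1}$-quotient $R\mmod\nu$ refines to an $\Eoo$-$R$-algebra, naturally in $R$. There is a splitting of $R$-modules
$$R^{t\Sp(1)}\simeq R\mmod\nu\oplus R^{\Sigma^\infty\HH P^\infty}$$
in which the inclusion of the first summand is an $\Eoo$-map.
\end{corollary}
\begin{proof}
By Theorem \ref{main}(a) and Lemma \ref{formal}(a), $R\mmod\nu$ is a polar algebra over $R$. Its defining square is a pushout of $R$-modules, and $R^{hG}\simeq R\oplus R^{\Sigma^\infty\HH P^\infty}$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{main} does not use the calculation of $\pi_\ast(\tmf\mmod\nu)$. It therefore also gives a proof of homotopy commutativity \cite[Corollary 4.8]{Dev} which is independent of that calculation.
\end{remark}

\begin{remark}
We do not claim that the $\Eoo$-structure is unique: choices were made in Section \ref{cusp}. Nor do we settle the question of Bauer and Meier on the connective version of $\mathrm{TJF}_\infty$. There the affine line $P-\infty$ is replaced by the affine Weierstrass curve, which is singular at the cusp, and Lemma \ref{theta} does not apply.
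\end{remark}

The new structure does not help to produce the orientation expected in \cite[Section 1 and Remark 4.7]{Dev}, because there is already an obstruction on homotopy groups. The use of Calabi--Yau hypersurfaces as test manifolds below follows \cite{LLP}.

\begin{prop}\label{msu}
There is no map of graded rings $\pi_\ast\MSU\to\pi_\ast(\tmf\mmod\nu)_{(3)}$ whose restriction to $\pi_\ast\MU\langle6\rangle$ is induced by the Ando--Hopkins--Rezk orientation $\MU\langle6\rangle\to\tmf$. In particular, $\MU\langle6\rangle\to\tmf\mmod\nu$ does not factor through a map of homotopy ring spectra out of $\MSU$.
\end{prop}
\begin{proof}
By \cite[Theorem 4.1 and Remark 4.4]{Dev}, we have $\pi_\ast(\tmf\mmod\nu)_{(3)}=\Z_{(3)}[b_2,b_4,b_6]$ with $|b_i|=2i$, and the modular form $c_4$ maps to $b_2^2-24b_4$. Suppose that such a ring map exists, and let $\lambda:\pi_8\MSU\to\Z_{(3)}$ record the coefficient of $b_4$. Then $\lambda$ kills products of classes of degree $4$. The indecomposables of $\pi_\ast\MSU_\Q$ in degree $8$ have rank one, and are detected by the characteristic number $s_4=p_1^2-2p_2$. So $\lambda$ is a rational multiple of $s_4$.

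Choose $M\in\pi_8\MU\langle6\rangle$ with $p_2(M)\neq0$. Since $p_1$ vanishes rationally on $M$, its Witten genus is $\wh{A}(M)c_4$, where
$$\wh{A}(M)=-p_2(M)/1440=s_4(M)/2880.$$
It follows that $\lambda=-s_4/120$.

Now let $N$ be a smooth hypersurface of multidegree $(4,2,2)$ in $\mathbf{C}P^3\times\mathbf{C}P^1\times\mathbf{C}P^1$. This is an $\mathrm{SU}$-manifold of real dimension $8$. The fourth powers of the hyperplane classes $h_1,h_2,h_3$ vanish, so
$$s_4(N)=-(4h_1+2h_2+2h_3)^5=-5120.$$
Thus $\lambda(N)=128/3$, which does not lie in $\Z_{(3)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Oder$ be the restriction of $\Otop_P$ to $P-\infty\cong\Mell^\dR$. By Proposition \ref{periodic}, its value on $\spec\Lambda$ is weakly even-periodic with $\pi_0=\Lambda$. Since $\Oder$ is an $\Otop$-algebra, the formal group of this ring is pulled back from $\Mell$. The maps $\spec\Lambda\to\Mell$ and $\Mell\to M_{FG}$ are flat, so the theory is Landweber exact. This proves (b).

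Propositions \ref{periodic} and \ref{extension} give morphisms of polar algebras
$$(\TMF,B_\TMF)\to(\KO\ls{q},B^\circ)\leftarrow(\KO\ps{q},B).$$
By Lemma \ref{formal}(b) and \eqref{tate-square}, their pullback is a polar algebra $B_\Tmf$ over $\Tmf$. Theorem \ref{cover} then gives a polar algebra $b$ over $\tmf=\tau_{\geq0}\Tmf$, together with morphisms
$$(\tmf,b)\to(\Tmf,B_\Tmf)\to(\TMF,B_\TMF).$$
By Proposition \ref{identify}, the underlying $\E{1}$-$\tmf$-algebra of $b$ is $\tmf\mmod\nu$, which proves (a). By Lemma \ref{formal}(a), the composite morphism induces an equivalence
$$\TMF\otimes_\tmf b\simeq B_\TMF=\Gamma(\Mell^\dR;\Oder),$$
which proves (c).
\end{proof}

\end{document}
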